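\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{The size of the Khovanov homology of iterated torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combining the Batson--Seed spectral sequence with a wall crossing argument
on the torus, we show that over any field the Khovanov homology of the
$(m,n)$-torus link, $m\geq n\geq 2$, has total dimension
$(m/n)^{\fl{n/2}}e^{O(n)}$, and that this dimension is at least $2^{n/3}$.
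We prove a formula of the same precision for every iterated torus knot, in
particular for every algebraic knot. This determines the logarithm of the
dimension for all these knots up to a universal constant factor.
\end{abstract}

\maketitle

\section{Batson--Seed inequalities}

\subsection{Khovanov homology}
Fix a field $\FF$. For a link $L\subset S^3$ put
\[
d(L)=\dim_\FF \Kh(L;\FF),
\]
where $\Kh$ is the unreduced homology of \cite{Kh}. Our goal is to estimate
$d$ for torus links and iterated torus knots (Theorems \ref{thm:torus} and
\ref{thm:iterated}). The triply graded homology of torus knots is known
from \cite{Me}, where a parity argument forces all the relevant exact
sequences to split. The exact sequences of Khovanov homology do not split
in general, so we work with inequalities.

The number $d(L)$ does not depend on the orientation, is unchanged by
taking the mirror image, and is multiplicative under split unions. It is
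$1$ for the empty link, $2$ for the unknot, and at least $2$ for every
nonempty link. Its value over $\FF$ is at least its value over $\QQ$. We
use three further facts.
\begin{enumerate}
\item A link and the two smoothings of one of its crossings form a
\emph{skein triple}. By the long exact sequence, $d$ of any member of a
skein triple is at most the sum of $d$ of the other two.
\item If $L$ is the union of two disjoint sublinks $L'$ and $L''$, linked
in any way, then $d(L)\geq d(L')d(L'')$. Indeed, \cite[Theorem 1.1]{BS},
with weight $0$ on $L'$ and weight $1$ on $L''$, gives a spectral sequence
from $\Kh(L;\FF)$ to the homology of the split union of $L'$ and $L''$.
\item Let $j\geq1$. Over $\QQ$ the torus link $T(j,2)$ has $d=j+1$ for odd
$j$ and $d=j+2$ for even $j$, and in characteristic $2$ it has $d=2j$
\cite[Section 6.2]{Kh}. Over $\QQ$ we have $d(T(3,3))=10$ \cite{Tu}.
\end{enumerate}

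\subsection{Curves on a torus}
Let $K$ be a knot with tubular neighborhood $V$. Identify $T=\partial V$
with $\RR^2/\Z^2$ so that the horizontal circles are meridians and the
vertical circles are Seifert longitudes. For $x=(m,n)\in\Z^2$ let $C_K(x)$
be the union of $\gcd(m,n)$ parallel closed geodesics of total class $x$,
and let $C_K(0)$ be empty. For $n>0$ this is a cable of $K$ on $n$ strands,
and we call $m/n$ its \emph{slope}. If $K$ is the unknot we get the torus
link $T(m,n)$. When $K$ is fixed we write $d(x)$ or $d(m,n)$ for
$d(C_K(x))$. Thus $d(-x)=d(x)$, $d(1,0)=2$ and $d(m,1)=d(K)$.

\begin{lem}\label{lem:two}
For all $j\in\Z$ we have $|d(j+1,2)-d(j,2)|\leq 2$ and $d(j,2)\geq|j|-1$.
\end{lem}
\begin{proof}
The links $C_K(j+1,2)$ and $C_K(j,2)$ form a skein triple with the unknot.
This gives the first claim, and reduces the second to showing
$d(j,2)\geq|j|$ for odd $j$.

Consider the complex of a based knot built from the Frobenius algebra
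$\FF[X,t]/(X^2-t)$. It is a finite complex of free $\FF[X]$-modules, which
computes $\Kh$ modulo $X^2$ and reduced homology modulo $X$. It is a direct
sum of complexes $\FF[X]$ and $\FF[X]\to\FF[X]$. For each summand the
homology modulo $X^2$ is at least as large as the homology modulo $X$. So
$d$ is at least the dimension of the reduced homology, which is at least
the determinant of the knot. The determinant of $C_K(j,2)$ is
$|\Delta_K(1)\Delta_{T(j,2)}(-1)|=|j|$.
\end{proof}

Draw $C_K(x)$ and $C_K(y)$ transversally on $T$ and push the first one
slightly out of $V$. Apply (2) to the resulting link, and then apply (1) at
each of the $|\det(x,y)|$ crossings. We find that $d(x)d(y)$ is at most the
sum of $d$ over all complete smoothings, and each smoothing lies on $T$.

If $\det(x,y)=\pm1$, smoothing a crossing of $x$ with a copy of $y$
performs a positive or a negative Dehn twist on $x$. Using one, two or
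three copies of $y$ we obtain
\begin{align}
d(x)d(y)&\leq d(x+y)+d(x-y),\label{eq:one}\\
d(x)d(2y)&\leq d(x+2y)+2d(x)+d(x-2y),\label{eq:two}\\
d(x)d(3y)&\leq d(x+3y)+3d(x+y)+3d(x-y)+d(x-3y).\label{eq:three}
\end{align}
If $x,y$ are both primitive and $\det(x,y)=\pm2$, the two curves cut $T$
into two squares. Two of the four smoothings are the boundaries of these
squares, hence unknots. The other two are $C_K(x\pm y)$. In this case
\begin{equation}\label{eq:squares}
d(x)d(y)\leq d(x+y)+d(x-y)+4.
\end{equation}

\subsection{The Farey tree}
Inequality \eqref{eq:one} is a one-sided version of the trace identity in
$SL_2$, or of the product-to-sum formula in the skein algebra of the torus
\cite{FG}. We exploit it in the way one proves that Markov numbers grow,
see \cite{Bo}.

For a knot $J$ define $\lambda(J)\geq1$ by
\[
\lambda(J)+\lambda(J)^{-1}=d(J).
\]
Then $d(J)-1\leq\lambda(J)\leq d(J)$. For primitive $x$ we write
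$\lambda(x)=\lambda(C_K(x))$. Two vectors $x,y$ with positive second
coordinates are \emph{neighbors} if $\det(x,y)=\pm1$.

\begin{prop}\label{prop:farey}
If $x,y$ are neighbors and $a,b\geq0$ are relatively prime, then
\[
\lambda(ax+by)\geq\lambda(x)^a\lambda(y)^b.
\]
\end{prop}
\begin{proof}
Call an unordered pair of neighbors \emph{good} if
\[
\lambda(x-y)\leq\max\bigl(\lambda(x)/\lambda(y),\ \lambda(y)/\lambda(x)\bigr).
\]
Put $P=\lambda(x)\lambda(y)$ and $Q=\lambda(x)/\lambda(y)$, so that
$d(x)d(y)=P+P^{-1}+Q+Q^{-1}$. For a good pair $d(x-y)\leq Q+Q^{-1}$, and
\eqref{eq:one} gives $d(x+y)\geq P+P^{-1}$. In other words,
\begin{equation}\label{eq:super}
\lambda(x+y)\geq\lambda(x)\lambda(y).
\end{equation}
This inequality shows that $\{x,x+y\}$ and $\{x+y,y\}$ are again good.

Every pair of neighbors is obtained by a sequence of such moves from a pair
$\{(s,1),(s+1,1)\}$, which is good because $\lambda(1,0)=1$. So
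\eqref{eq:super} holds for all neighbors. The proposition follows by
induction on $a+b$: if $a\geq b>0$, write $ax+by=(a-b)x+b(x+y)$.
\end{proof}

Taking $x=(s,1)$ and $y=(s+1,1)$ we get the following.

\begin{cor}\label{cor:cable}
For every knot $K$ and all relatively prime $m,n$ with $n\geq1$,
\[
d(C_K(m,n))\geq\lambda(K)^n+\lambda(K)^{-n}.
\]
\end{cor}

By \cite{KM} we have $\lambda(K)>1$ unless $K$ is the unknot. So the
homology of the cables of any nontrivial knot grows exponentially with the
number of strands, uniformly in $m$.

\subsection{Pairing the strands}
Corollary \ref{cor:cable} does not see the slope. The dependence on the
slope first appears on two strands, so we repeat the argument in the
sublattice $\Lambda=\Z\times2\Z$.

\begin{prop}\label{prop:pairs}
Let $n\geq1$ and $s\leq m/n\leq s+1$, where $s\in\Z$. Put
\[
D=\min_{2s\leq j\leq 2s+2}d(j,2),\qquad G=\max(1,D-5).
\]
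If $n$ is even, then $d(m,n)\geq1+G^{n/2}$. If $\gcd(m,n)=1$, then
\[
\lambda(m,n)\geq G^{\fl{n/2}}\,\lambda(K)^{\,n\bmod 2}.
\]
\end{prop}
\begin{proof}
For the first claim we may assume $D\geq6$. Let $x$ be a primitive element
of $\Lambda$. If its first coordinate is odd, then $x$ is primitive in
$\Z^2$, and we put $\delta(x)=d(x)$. Otherwise $x$ is twice a primitive
vector, and we put $\delta(x)=d(x)-2$. For any basis $x,y$ of $\Lambda$ we
have
\begin{equation}\label{eq:delta}
\delta(x)\delta(y)\leq\delta(x+y)+\delta(x-y)+8.
\end{equation}
Indeed, the first coordinates of $x$ and $y$ cannot both be even. If one of
them is even, \eqref{eq:delta} follows from \eqref{eq:two}. If both are
odd, it is \eqref{eq:squares}.

Call a basis \emph{expanding} if $\delta(x),\delta(y)\geq4$ and
$\delta(x-y)\leq\max(\delta(x),\delta(y))$. For such a basis write
$\delta(x)=u+3$ and $\delta(y)=v+3$, where without loss of generality
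$u\geq v\geq1$. By \eqref{eq:delta},
\[
\delta(x+y)-3\geq(u+3)(v+2)-11=uv+2u+3v-5\geq uv.
\]
In particular $\delta(x+y)\geq\delta(x)\geq\delta(y)$, so the bases
$\{x,x+y\}$ and $\{x+y,y\}$ are expanding. By induction,
$\delta(ax+by)-3\geq u^av^b$ for relatively prime $a,b\geq0$.

For $j=2s$ and $j=2s+1$ the basis $\{(j,2),(j+1,2)\}$ is expanding, because
$\delta(1,0)=2$, and it has $u,v\geq G$. This proves the first claim for
primitive elements $x$ of $\Lambda$. For their multiples use
$d(kx)\geq d(x)^k$, which follows from (2).

For even $n$ the second claim follows from the first, since
$\lambda\geq d-1$. For $n=1$ it is an equality. For odd $n\geq3$, the
vector $(m,n)$ is the sum of two neighbors with slopes in $[s,s+1]$, and
exactly one of them has even second coordinate. Apply \eqref{eq:super} and
induction on $n$.
\end{proof}

\section{The main construction}

To bound $d(m,n)$ from above we change the slope continuously until it
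becomes an integer, and record the smoothings made on the way.

\subsection{From a segment to a link}
Let $a\geq1$ be an integer, and let $\theta\in\RR$ be such that
$i\theta\notin\Z$ for $1\leq i\leq a$. The segment from $(0,0)$ to
$(a\theta,a)$ projects to an embedded arc in $T$, whose ends lie on one
meridian. Joining them by a chord of the meridian disk gives a knot. This
is the usual description of a $1$-bridge braid, see \cite{GLV}. The knot
moves by an isotopy as long as $\theta$ does not cross a fraction with
denominator at most $a$.

Now let $r=p/q$ be a fraction in lowest terms, let $\epsilon$ be a sign,
and take $\theta=r+\epsilon\eta$ with $\eta>0$ very small. The two closed
geodesics of slope $r$ through the ends of the arc bound a thin annulus $A$
that contains the arc. The arc meets the core of $A$ exactly once.

\begin{defn}
For $a\geq1$ and $c\geq0$, the link $B^\epsilon(r;a,c)$ is the union of the
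knot just described and $c$ closed geodesics of slope $r$ in
$T\setminus A$. The link $B^\epsilon(r;0,c)$ is the split union of an
unknot and $C_K(cp,cq)$.
\end{defn}

\begin{lem}\label{lem:rules}
These links satisfy the following rules.
\begin{enumerate}
\item[A)] If $a\leq q$, then $B^+(r;a,c)$ and $B^-(r;a,c)$ are isotopic.
For $a=q$ both are isotopic to $C_K((c+1)p,(c+1)q)$.
\item[B)] If $a>q$, then the links
\[
B^\epsilon(r;a,c),\qquad B^\epsilon(r;a-q,c+1),\qquad B^\epsilon(r;|a-2q|,c)
\]
form a skein triple.
\end{enumerate}
\end{lem}
\begin{proof}
A) The case $a=0$ holds by definition. If $0<a<q$, we can move $\theta$
through $r$. If $a=q$, the ends of the arc are joined on $T$ by a short
horizontal segment whose interior misses the link. Pushing the chord onto
this segment produces a simple closed curve of class $(p,q)$ in $A$.

B) Start with $B^\epsilon(r;a-q,c+1)$. Lift one of its closed geodesics off
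$T$ into the exterior of $V$, and slide it until it lies over the core of
$A$. It now crosses the arc once. The two smoothings of this crossing are
arcs in $A$ with the same ends as the original one. They are isotopic in
$A$, relative to their ends, to the straight segments with vectors
\[
((a-q)\theta,\ a-q)\pm(p,q).
\]
The chord and the other $c$ geodesics are not affected.

The sum has height $a$, and its slope is close to $r$ and on the same side
of $r$ as $\theta$. It gives $B^\epsilon(r;a,c)$. The difference has height
$a-2q$. If $a>2q$, it gives $B^\epsilon(r;a-2q,c)$ for the same reason. If
$a<2q$, we traverse it backwards and get a segment of height $2q-a<q$, for
which the sign is irrelevant by A). If $a=2q$, it is a short horizontal
segment, which together with the chord bounds a disk disjoint from the rest
of the link.
\end{proof}

\subsection{Wall crossing}
A \emph{step} is a triple $\sigma=(r,\epsilon,i)$, where $r=p/q$ is a
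fraction in lowest terms, $\epsilon$ is a sign and $i\geq1$ is an integer.
We write $q(\sigma)=q$ and $R(\sigma)=iq$. Steps are ordered first by their
slope $r$, and for a fixed slope by
\[
(r,-,1)<(r,-,2)<\cdots<(r,+,2)<(r,+,1).
\]
A \emph{time} is a cut in this ordered set. We write $\sigma^-$ and
$\sigma^+$ for the times just before and just after $\sigma$. We write
$t_r$ for the time separating the negative steps of slope $r$ from the
positive ones.

For each $n\geq1$ we define a link $B_n(t)$ depending on the time. It
changes only at the steps with $R(\sigma)<n$, which we call \emph{active}
for $n$. A bounded interval of slopes contains finitely many of them.

If $q<n$, put $k=\lceil n/q\rceil-1$. The $2k$ active steps of slope $r$
take $B_n$ through the sequence
\[
B^-(r;n,0),\ B^-(r;n-q,1),\ \ldots,\ B^\pm(r;n-kq,k),\ \ldots,\
B^+(r;n-q,1),\ B^+(r;n,0).
\]
The middle term is unambiguous by rule A). If $q\geq n$, there are no
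active steps of slope $r$, and the link is $B^\pm(r;n,0)$. These
prescriptions are compatible: between two consecutive fractions with
denominators less than $n$, the knot of height $n$ does not change, by
isotopy and by the case $a=q=n$ of rule A). Finally, let $B_0(t)$ be the
empty link.

By construction, for $a\geq1$ and $n=a+(i-1)q$ we have
\begin{equation}\label{eq:position}
B^\epsilon(r;a,i-1)=B_n(\sigma^\epsilon),\qquad\sigma=(r,\epsilon,i).
\end{equation}
By rule A) we also have $B_n(t_r)=C_K(rn,n)$ whenever $q$ divides $n$.

The order on steps does not depend on $n$. This allows us to say that the
third member of each skein triple has fewer strands and belongs to the same
time.

\begin{lem}\label{lem:step}
Let $\sigma$ be active for $n$, and put $j=\min(q(\sigma),\,n-R(\sigma))$.
Then $1\leq j\leq n/2$ and
\[
d(B_n(\sigma^+))\leq d(B_n(\sigma^-))+2\max_\pm d(B_{n-2j}(\sigma^\pm)).
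\]
\end{lem}
\begin{proof}
Let $\sigma=(r,\epsilon,i)$ and $a=n-(i-1)q$, so that $a>q$. By rule B),
the links $B_n(\sigma^\pm)$ form a skein triple with
$E=B^\epsilon(r;|a-2q|,i-1)$. We have
\[
|a-2q|+(i-1)q=n-2\min(q,a-q)=n-2j.
\]
If $a\neq2q$, then $E=B_{n-2j}(\sigma^\epsilon)$ by \eqref{eq:position}.

If $a=2q$, then $n-2j=(i-1)q$, and $E$ is the split union of an unknot and
$B_{n-2j}(t_r)$. Neither $\sigma$ nor any step between $\sigma$ and $t_r$
is active for $(i-1)q$. Hence $d(E)=2d(B_{n-2j}(\sigma^\pm))$.
\end{proof}

\subsection{Summing over the steps}
There are about $mn$ active steps between the slopes $0$ and $m/n$, but
most of them remove many strands. We take advantage of this by giving
weight $z^j$ to a step that removes $2j$ strands.

\begin{prop}\label{prop:upper}
Let $K$ be any knot, $m,f\in\Z$, $n\geq1$ and $0<z\leq1/4$. Then
\[
d(m,n)\leq e^{z(16|m-fn|+4n)}\max_{0\leq J\leq n/2}z^{-J}\,
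d\bigl(f(n-2J),\,n-2J\bigr).
\]
\end{prop}
\begin{proof}
The construction above works for any choice of longitude, so we may assume
$f=0$. The case $m=0$ is trivial, and passing to the mirror image we may
assume $m>0$. For $k\geq0$ and a time $t\geq t_0$ put
\[
W_k(t)=\sum_{t_0<\sigma<t,\ R(\sigma)<k}
\bigl(z^{q(\sigma)}+z^{k-R(\sigma)}\bigr).
\]

\emph{First we show that $W_k(\sigma^+)$ is nondecreasing in $k$ for every
step $\sigma>t_0$.} This is clear for the sum of the terms $z^q$. The other
terms add up to $\sum_{j=1}^{k-1}z^j\nu_{k-j}$, where $\nu_R$ is the number
of steps between $t_0$ and $\sigma^+$ with the given value of $R$. So it
suffices to show that $\nu_R$ is nondecreasing in $R$.

If $\sigma=(0,+,i)$, then $\nu_R=0$ for $R<i$ and $\nu_R=1$ for $R\geq i$.
Suppose that $\sigma$ has slope $r>0$. There are exactly two steps with a
given $R$ for each slope in $\frac1R\Z$, and only one of those of slope $0$
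comes after $t_0$. Therefore
\[
2\lceil Rr\rceil-1\leq\nu_R\leq2\fl{Rr}+1.
\]
For $R'<R$ we have $\fl{R'r}\leq\lceil Rr\rceil-1$, so $\nu_{R'}\leq\nu_R$.

\emph{Next we bound $d(B_k(t))$.} Let $k$ range over the nonnegative
integers $n,n-2,\ldots$, and put $Z=\max_k z^{k/2}d(0,k)$. We claim that
\begin{equation}\label{eq:claim}
d(B_k(t))\leq Zz^{-k/2}e^{3W_k(t)}\qquad(t_0\leq t\leq t_{m/n}).
\end{equation}
We use induction on $k$, and for fixed $k$ on the number of active steps
between $t_0$ and $t$. If there are none, the claim holds by the definition
of $Z$.

Let $\sigma$ be active for $k$, and let $j=\min(q(\sigma),k-R(\sigma))$.
Then
\[
W_k(\sigma^-)\leq W_k(\sigma^+)-z^j,\qquad
W_{k-2j}(\sigma^\pm)\leq W_k(\sigma^+).
\]
Lemma \ref{lem:step} and the induction hypothesis give
\[
d(B_k(\sigma^+))\leq Zz^{-k/2}e^{3W_k(\sigma^+)}\bigl(e^{-3z^j}+2z^j\bigr).
\]
The convex function $e^{-3u}+2u$ is at most $1$ at $u=0$ and at $u=1/4$,
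hence on the whole interval between them. This proves \eqref{eq:claim}.

\emph{It remains to estimate $W_n(t_{m/n})$.} The steps of slope $0$
contribute at most $(n-1)z+z/(1-z)$. The remaining steps come from pairs
$(p/q,i)$ with $0<p/q\leq m/n$ and $iq<n$, at most two from each pair. For
a given $q$ there are at most $(qm/n)(n/q)=m$ such pairs. For a given
$R=iq$ there are at most $Rm/n\leq m$. So these steps contribute at most
$4mz/(1-z)$. Since $1/(1-z)\leq4/3$, we obtain
\[
3W_n(t_{m/n})\leq z(3n+1+16m)\leq z(16m+4n).
\]
Now apply \eqref{eq:claim} with $k=n$ and $t=t_{m/n}$.
\end{proof}

\section{Explicit estimates}

\subsection{Torus links}
For the unknot the lower and upper bounds have the same shape.

\begin{thm}\label{thm:torus}
Let $m\geq n\geq2$ and $s=\fl{m/n}$. Over every field,
\[
\max\Bigl(2^{n/3},\ (2s-3)^{\fl{n/2}}\Bigr)\ \leq\ \dim\Kh(T(m,n))\ \leq\
2\Bigl(\frac{164\,m}{n}\Bigr)^{\fl{n/2}}.
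\]
In characteristic $2$ one can replace $2s-3$ by $4s-5$. If $\gcd(m,n)=1$,
then moreover $\lambda(T(m,n))\geq2^{n/3}$.
\end{thm}
\begin{proof}
Let $K$ be the unknot and put $b=\fl{n/2}$.

\emph{The upper bound.} Apply Proposition \ref{prop:upper} with $f=0$ and
$z=b/(20m)$. The link $C_K(0,k)$ is an unlink, so $d(0,k)=2^k$. Since
$z^{-1}\geq4$, the maximum is attained at $J=b$ and is at most $2z^{-b}$.
The exponential factor is at most $e^b$. Hence $d(m,n)\leq2(20em/b)^b$, and
we finish using $n\leq3b$ and $60e<164$.

\emph{The bound depending on the slope.} By (3), the number $D$ in
Proposition \ref{prop:pairs} is at least $2s+2$, and equals $4s$ in
characteristic $2$. That proposition gives $d(m,n)\geq G^b$ when $n$ is
even or $\gcd(m,n)=1$. In the remaining case $(m,n)=kx$ with $x$ primitive
and $k\geq3$ odd, and we use $d(kx)\geq d(x)\,d((k-1)x)$.

\emph{The bound $2^{n/3}$.} By (2) we can treat the components separately.
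A component on one strand has $d=2$. So it is enough to prove the last
assertion of the theorem.

Let $y=(f,1)$ with $f\geq1$. Then $d(3y)\geq10$. For $f=1$ this is part of
(3), and for $f\geq2$ we have $d(3y)\geq d(y)d(2y)\geq12$. Choose
$\epsilon=\pm1$ with $(f,\epsilon)\neq(1,-1)$, and put
\[
w_k=d(kf+\epsilon,k)\qquad(k\geq-1).
\]
Then $w_{-1}=w_0=w_1=2$ and $w_2\geq4$. By \eqref{eq:one} we have
$2w_k\leq w_{k-1}+w_{k+1}$. Thus the sequence is convex, and therefore
nondecreasing. Convexity also gives $3w_{k+1}\leq2w_k+w_{k+3}$. For
$k\geq2$, inequality \eqref{eq:three} now yields
\[
10w_k\leq w_{k+3}+3w_{k+1}+3w_{k-1}+w_{k-3}\leq2w_{k+3}+6w_k.
\]
So $w_{k+3}\geq2w_k$, and $w_k\geq4\cdot2^{\fl{(k-2)/3}}$ for $k\geq2$.
Consequently
\[
\lambda(kf+\epsilon,k)\geq w_k-1\geq3\cdot2^{(k-4)/3}>2^{k/3}
\qquad(k\geq2).
\]

The slopes $s+1/k$ and $s+1-1/k$, for $k\geq2$, divide the open interval
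$(s,s+1)$ into intervals whose endpoints are slopes of neighbors. We have
just proved the required inequality at all these endpoints. Proposition
\ref{prop:farey} extends it to every primitive vector with slope in
$(s,s+1)$.
\end{proof}

Let us compare this with triply graded homology. For relatively prime
$m>n\geq2$ let $H(m,n)$ be the total dimension of the reduced triply graded
homology of $T(m,n)$ over $\QQ$. We write $X\asymp Y$ if $X/Y$ lies between
two positive absolute constants. The constants in $O(n)$ are absolute too.

\begin{cor}\label{cor:sqrt}
Over every field,
\[
\bigl(\dim\Kh(T(m,n))\bigr)^2=e^{O(n)}H(m,n)\cdot
\begin{cases}1&\text{if $n$ is odd,}\\ m/n&\text{if $n$ is even,}\end{cases}
\]
and $\log\dim\Kh(T(m,n))\asymp n\log(2m/n)$.
\end{cor}
\begin{proof}
By the Dyck path formula of \cite{Me}, the number $H(m,n)$ is the sum over
all $(m,n)$-Dyck paths of $2^{v-1}$, where $v\leq n$ is the number of outer
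vertices of the path. The number of paths is
$\frac1n\binom{m+n-1}{n-1}$. Hence $H(m,n)=(m/n)^{n-1}e^{O(n)}$. Both
claims now follow from Theorem \ref{thm:torus}, because
$\max(1,2s-3)\geq m/(3n)$.
\end{proof}

\subsection{Iterated cables}
Let $K_0$ be the unknot and let
\[
K_i=C_{K_{i-1}}(m_i,n_i)\qquad(1\leq i\leq\ell),
\]
where $n_i\geq2$, $\gcd(m_i,n_i)=1$ and $|m_1|>n_1$. The signs of the $m_i$
are arbitrary. Every nontrivial iterated torus knot has such a
presentation. Put $N_0=1$ and $N_i=n_1\cdots n_i$. If $K_\ell$ is the knot
of a plane branch, then $N_\ell$ is the multiplicity of the branch.

Starting from $\gamma_0=2$ and $M_0=1$, define
\[
g_i=\max\Bigl(\frac{|m_i|}{n_i},\ \gamma_{i-1}\Bigr),\qquad
\gamma_i=g_i^{n_i},\qquad
M_i=g_i^{\fl{n_i/2}}\,M_{i-1}^{\,n_i\bmod 2}.
\]
As the proof will show, $M_i$ measures the homology of one copy of $K_i$,
and $\gamma_i$ measures the homology of two parallel copies.

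\begin{thm}\label{thm:iterated}
Write $N=N_\ell$ and $M=M_\ell$. Over every field,
\[
\max\bigl(2^{N/3},\ e^{-8N}M\bigr)\ \leq\ \dim\Kh(K_\ell)\ \leq\ e^{57N}M.
\]
In particular,
\[
\tfrac1{40}\,(N+\log M)\ \leq\ \log\dim\Kh(K_\ell)\ \leq\ 57\,(N+\log M).
\]
\end{thm}
\begin{proof}
Put $s_i=|m_i|/n_i$. Let $f_0=0$. For $i\geq1$ let $f_i$ be the framing of
$K_i$ given by the torus on which it lies, so that $|f_i|=n_i^2s_i$. Denote
by $K_i^{(k)}$ the link formed by $k$ parallel copies of $K_i$ with this
framing:
\begin{equation}\label{eq:parallel}
K_i^{(k)}=C_{K_i}(kf_i,k)=C_{K_{i-1}}(km_i,kn_i),
\end{equation}
where the second equality requires $i\geq1$. Note that
$\sum_{i\geq1}1/N_{i-1}\leq2$.

\emph{The upper bound.} Put $c_0=1$ and $c_i=c_{i-1}+28/N_{i-1}$, so that
$c_i\leq57$. We show by induction on $i$ that
\begin{equation}\label{eq:up}
d(K_i^{(k)})\leq e^{c_ikN_i}\,\gamma_i^{\fl{k/2}}M_i^{\,k\bmod 2}
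\qquad\text{for all }k\geq0.
\end{equation}
For $i=0$ the left hand side is $2^k$, and for $k=0$ it is $1$. Let
$i,k\geq1$.

We have $a^2\leq\frac94\,2^{a-1}$ for all integers $a\geq2$, and all $g_j$
are at least $2$. Hence $|f_j|\leq n_j^2g_j\leq\frac94\gamma_j$ for
$j\geq1$, and therefore
\[
|m_i/n_i-f_{i-1}|\leq\tfrac{13}4\,g_i.
\]
Apply Proposition \ref{prop:upper} to the knot $K_{i-1}$ with $m=km_i$,
$n=kn_i$, $f=f_{i-1}$ and $z=1/(2g_i)$. The exponential factor is at most
$e^{27n}$. Using the induction hypothesis and $\gamma_{i-1}\leq g_i$, we
get
\begin{align*}
d(K_i^{(k)})&\leq e^{27n}e^{c_{i-1}nN_{i-1}}\max_{0\leq J\leq n/2}
(2g_i)^J\gamma_{i-1}^{\fl{n/2}-J}M_{i-1}^{\,n\bmod2}\\
&\leq e^{28n+c_{i-1}nN_{i-1}}\,g_i^{\fl{n/2}}M_{i-1}^{\,n\bmod2}.
\end{align*}
For either parity of $k$ the last expression equals the right hand side of
\eqref{eq:up}. The case $k=1$, $i=\ell$ is the required bound.

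\emph{The lower bounds.} By Theorem \ref{thm:torus} we have
$\lambda(K_1)\geq2^{n_1/3}$. By Corollary \ref{cor:cable} we have
$\lambda(K_i)\geq\lambda(K_{i-1})^{n_i}$. So $d(K_\ell)\geq2^{N/3}$.

For the other bound we must control the two-strand cables of $K_i$ in all
framings. Put
\[
\beta_i=\min_{j\in\Z}d(C_{K_i}(j,2)),\qquad u_i=\max(s_i,\beta_{i-1}).
\]
Let $D_i$ and $G_i$ be the numbers of Proposition \ref{prop:pairs} for the
knot $K_{i-1}$ and the slope $m_i/n_i$. We have $D_i\geq\beta_{i-1}\geq2$,
and $D_i\geq2s_i-3$ by Lemma \ref{lem:two}. It follows that
$D_i\geq\frac45u_i$, and so
\begin{equation}\label{eq:G}
G_i\geq D_i/6\geq u_i/8.
\end{equation}

We claim that
\begin{equation}\label{eq:beta}
\beta_i\geq(G_i/256)^{n_i}.
\end{equation}
This is clear if $G_i\leq256$, so assume $G_i>256$. Let $j$ attain the
minimum in the definition of $\beta_i$. Lemma \ref{lem:two} gives
$|j|\leq\beta_i+1$. Using \eqref{eq:parallel}, Proposition
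\ref{prop:pairs}, Lemma \ref{lem:two} and \eqref{eq:G}, we obtain
\[
G_i^{n_i}\leq d(K_i^{(2)})\leq\beta_i+2|j-2f_i|
\leq3\beta_i+2+4n_i^2s_i\leq4\beta_i+32n_i^2G_i.
\]
Since $64n_i^2\leq256^{n_i-1}$, the last term is at most
$\frac12G_i^{n_i}$. Thus $\beta_i\geq G_i^{n_i}/8$, which proves
\eqref{eq:beta}.

As $8\cdot256<e^8$, inequalities \eqref{eq:G} and \eqref{eq:beta} give
$G_i\geq e^{-8}u_i$ and $\beta_i\geq(e^{-8}u_i)^{n_i}$. Put $a_0=0$ and
$a_i=a_{i-1}+8/N_{i-1}$, so that $a_i\leq16$. We have $\beta_0=\gamma_0$.
If $\beta_{i-1}\geq\gamma_{i-1}e^{-a_{i-1}N_{i-1}}$, then
\[
e^{-8}u_i\geq g_ie^{-a_iN_{i-1}},\qquad\text{hence}\qquad
\beta_i\geq\gamma_ie^{-a_iN_i}.
\]
By induction these inequalities hold for all $i$. In particular
$G_i\geq g_ie^{-16N_{i-1}}$. Proposition \ref{prop:pairs} says that
\[
\lambda(K_i)\geq G_i^{\fl{n_i/2}}\,\lambda(K_{i-1})^{\,n_i\bmod2}.
\]
Since $16\fl{n_i/2}+8(n_i\bmod2)=8n_i$, one more induction gives
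$\lambda(K_i)\geq M_ie^{-8N_i}$. This proves the second lower bound.

Finally, write $d=d(K_\ell)$. Then $\log M\leq\log d+8N$ and
$N\leq3\log d/\log2$. So
$N+\log M\leq(1+27/\log2)\log d\leq40\log d$.
\end{proof}

For example, let $K_2$ be the $(m_2,2)$-cable of $T(m_1,3)$. The theorem
says that $\dim\Kh(K_2)\asymp\max(|m_1|^3,|m_2|)$, whereas
$\dim\Kh(T(m_1,3))\asymp|m_1|$.

\section{Concluding remarks}
These results fall short of a computation of the Khovanov homology of torus
knots. They give its total dimension up to a factor $e^{O(n)}$, and they do
not give the individual Betti numbers. The constants are certainly not
optimal. For instance, the recursion for $\Kh(T(n+1,n);\QQ)$ proposed by
Shumakovitch and Turner (see \cite{GOR}, \cite{Re}) corresponds to growth
like $1.83\ldots^n$, while Theorem \ref{thm:torus} gives $1.25\ldots^n$
from below. An exact formula would require the ranks of the maps in the
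exact sequences of Lemma \ref{lem:rules}. A closely related question is
raised in \cite[Section 6]{Re}.

Complete computations are available on two strands \cite{Kh} and on three
strands \cite{Tu}, and four strands are treated in \cite{Ke}. The limit
$m\to\infty$ is the subject of \cite{GOR}. The number of generators needed
in a fixed homological degree is bounded in \cite{CGLS}. Removing the
crossings of a torus braid one at a time is the method of \cite{St},
\cite{Tu} and \cite{Re}, and the idea of organizing a recursion by a line
moving across the lattice comes from \cite{Me}. Section 2 adds a uniform
description of the unoriented smoothings, for every slope and every
companion, and the weighted count of Proposition \ref{prop:upper}.

Corollary \ref{cor:cable} can be compared with the exponential growth of
colored HOMFLY-PT homology proved in \cite{We}. That result uses
deformations of $\mathfrak{sl}_r$ homology with $r$ large, whereas here the
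rank is fixed. The growth of Khovanov homology under two-strand cabling is
studied in \cite{Zi}. Knot Floer homology behaves quite differently: for
the knot $T(m,n)$ its dimension is at most $mn$.

It would be interesting to know whether
$\frac1n\log\dim\Kh(T(m,n))$ converges when $n\to\infty$ and $m/n$ tends to
an irrational number. It is also natural to ask whether the
$\mathfrak{sl}_r$ homology of $T(m,n)$, for fixed $r$, has dimension
$(m/n)^{n-\lceil n/r\rceil}e^{O(n)}$. This would interpolate between
Theorem \ref{thm:torus} and the count of Dyck paths in the proof of
Corollary \ref{cor:sqrt}. Our argument uses unoriented smoothings, so it is
specific to $r=2$.

\end{document}
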